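\documentclass[]{scrartcl}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Reducing the Tidal and Even Zonal Errors in the Test of Frame-Dragging
Using the LARES 2, LARES and LAGEOS Satellites}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive two estimators of the Earth's frame-dragging for satellites already
in orbit. The first uses the fact that LAGEOS and LARES 2 counter-orbit in one
plane every 525 days. A closed-form weight centred on such an epoch cancels the
K1 and K2 tides, their 18.6-year sidebands, and the P1 and S2 tides, in all even
degrees at once. In first-order theory, with every catalogued tide uncertain by
0.1\% and every even zonal coefficient by $10^{-11}$, its worst-case error from
these sources is below $10^{-4}$ of the effect. The gravity field contributed
$1.3\times10^{-2}$ to the 2019 LARES test and contributes about
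$1.4\times10^{-3}$ to the budget of LARES 2, the most accurate experiment to
date. This estimator needs tracking until February 2029. The second adds the
inclinations of four satellites and cancels the whole degree-2 field, whatever
its time dependence, over any span of data. These results are analytical, and we
report no new measured value. The other errors remain, so the projected total
uncertainty falls only from 0.22\% to 0.18\%.
\end{abstract}

\section{Frame-Dragging, Its Tests by Laser Ranging and the Objective of This Work}

In General Relativity a rotating body drags the local inertial frames around it
\cite{ciuwhe}. The node of a satellite therefore advances at a rate that does
not depend on the inclination, the Lense-Thirring effect \cite{len}. We write
$\mu$ for the ratio of the true rate to the predicted one.

Gravity Probe B measured the dragging of gyroscopes to 19\% \cite{GPB}, and the
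nodes of LAGEOS and LAGEOS 2 gave $\mu$ to about 10\% \cite{ciunat}. In 2019
Ciufolini et al.\ \cite{ciu19} used these two satellites with LARES and obtained
$\mu=0.9910\pm0.02$. Their largest error, 1.3\%, came from the even zonal
harmonics above degree 4, and they removed five tidal signals by fitting.
Lucchesi et al.\ \cite{luc} reached between 1\% and 2\% with the same
satellites. In 2026 LARES 2 and LAGEOS gave the best result so far, with a
reported uncertainty of about 0.2\% \cite{nat26}. The design budget of that
experiment \cite{budget} has five entries of about 0.1\% each: injection error
and even zonals; non-zonal harmonics and tides; albedo; thermal drag and
eclipses; and measurement of the orbital elements. The attainable accuracy has
been disputed \cite{ior25} and defended \cite{ciu24}.

Our objective is to reduce the first two entries, together 0.14\%, until they no
longer matter. We build on the following earlier work. Counter-orbiting polar
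satellites were proposed by Van Patten and Everitt \cite{vpe}, and supplementary
inclinations by Ciufolini \cite{ciu86}. Iorio \cite{ior25} showed that the $J_2$
nodal rates of any counter-orbiting pair cancel for an arbitrary direction of
the Earth's axis. The elimination of even zonals by combining satellites is due
to Ciufolini \cite{ciu96}. It was applied to a supplementary pair in \cite{ilc},
and with arc-by-arc coefficients in \cite{ciu19}. Tidal perturbations of the
nodes are treated in \cite{ior01,pav,gur}, and weighting a time series to reduce
leakage is standard \cite{har}. Inclinations have long been used to measure
tides \cite{lam}. A combination of the node and inclination of one satellite
that cancels K1 was examined in \cite{elxis}, but it cancels frame-dragging too.

To our knowledge, the use of the coplanar epochs, the classification
(\ref{eq:family}), the observable (\ref{eq:Z}) and the bound (\ref{eq:main}) are
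new.

\section{The LAGEOS, LARES 2, LAGEOS 2 and LARES satellites and the construction
of the estimators}

Table \ref{tab:orb} lists the four orbits. Those of LAGEOS and LARES 2 depart
from an exactly supplementary pair by
\[
\xi=\frac{a_1-a_2}{a_1}=3.166\times10^{-4},\qquad
\zeta=I_1+I_2-180^\circ=0.0084^\circ .
\]

\begin{table}[ht]
\centering
\begin{tabular}{clcccc}
\hline
$j$ & Satellite & $a$ (km) & $e$ & $I$ (deg) & Nodal period (days)\\
\hline
1 & LAGEOS   & 12270.021 & 0.00403 & 109.8469 & $+1050$\\
2 & LARES 2  & 12266.136 & 0.00027 & 70.1615  & $-1050$\\
3 & LAGEOS 2 & 12163     & 0.0135  & 52.64    & $-571$\\
4 & LARES    & 7821      & 0.0008  & 69.5     & $-211$\\
\hline
\end{tabular}
\caption{Reference orbits, from \cite{ciu23,gur,ciu19}. The elements in the
first two rows are means over 127 days.}
\label{tab:orb}
\end{table}

We use orbit-averaged perturbation theory, to first order in the error of the
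force model. The residuals $\delta\dot\Omega_j$ and $\delta\dot I_j$ are the
observed rates of the mean node and inclination, minus the modelled rates
evaluated on the observed elements at the same instant. The model omits
frame-dragging.

In non-rotating equatorial axes, write the error in the Earth's potential as
$(GM/r)\sum_l(R/r)^lY_l(\hat{\mathbf r},t)$, where $Y_l$ is a surface harmonic
of degree $l$. A circular orbit has unit normal
$\mathbf h(I,\Omega)=(\sin I\sin\Omega,-\sin I\cos\Omega,\cos I)$. Averaging
over the orbit keeps only the part of $Y_l$ that is symmetric about $\mathbf h$.
The averaged disturbing function and Lagrange's equations \cite{kau} are
therefore
\begin{equation}
U=\frac{GM}{a}\sum_l\Big(\frac Ra\Big)^lP_l(0)\,Y_l(\mathbf h,t),\qquad
\delta\dot\Omega=\frac{\partial_IU}{na^2\sin I},\qquad
\delta\dot I=-\frac{\partial_\Omega U}{na^2\sin I},
\label{eq:U}
\end{equation}
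where $n$ is the mean motion. Since $P_l(0)=0$ for odd $l$, the function $U$ is
even in $\mathbf h$. We keep the secular eccentricity factors of the zonal
rates. Terms that depend on the perigee are discussed at the end of section 3.

Both estimators start from the combination
\begin{equation}
X=\delta\dot\Omega_1+k_2\,\delta\dot\Omega_2+k_3\,\delta\dot\Omega_3
=\mu L+\text{errors},
\label{eq:X}
\end{equation}
where $k_2$ and $k_3$ are chosen to cancel $J_2$ and $J_4$. In section 3 we find
$k_2=0.99824$ and $k_3=0.00059$. The predicted signal is then
$L=(30.68+30.71\,k_2+31.50\,k_3)$ mas/yr $=61.35$ mas/yr. We remove the tides
from $X$ by the following three techniques.

\medskip
(1) \emph{Reciprocity of the pair.} Take first an exactly supplementary pair, so
that $k_2=1$ and $k_3=0$. The two nodes turn in opposite senses with period
$T=1050$ days. Every $T/2$ they differ by $180^\circ$, and the satellites then
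counter-orbit in one plane. We call such an epoch a conjunction. At the launch
of LARES 2, on 13 July 2022, the nodes were about $49.55^\circ$ and
$76.15^\circ$ \cite{ior25}. Conjunctions thus occurred about 301, 826 and 1351
days later, in May 2023, October 2024 and March 2026.

Count time from a conjunction and put $\tau=t/T$ and $\theta=2\pi\tau$. With a
suitable origin of longitudes, $\Omega_1=\theta$ and $\Omega_2=\pi-\theta$. Let
$F(\Omega,\tau)$ be the nodal rate given by Eq.\ (\ref{eq:U}) at the inclination
of LAGEOS. We have $\mathbf h(\pi-I,\pi-\theta)=-\mathbf h(I,-\theta)$ for every
$I$, and $U$ is even. Differentiating with respect to $I$ shows that the nodal
rate of LARES 2 is $-F(-\theta,\tau)$. Hence
\begin{equation}
X-\mu L=F(\theta,\tau)-F(-\theta,\tau)=2\sum_{m\ge1}s_m(\tau)\sin m\theta ,
\label{eq:rec}
\end{equation}
where $s_m$ is the coefficient of $\sin m\Omega$ in the Fourier series of $F$.
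All harmonics of order $m$, of whatever degree and origin, enter through the one
real function $s_m$.

We estimate $\mu$ with a weight $w$:
\begin{equation}
\hat\mu_w=\frac1L\int w(\tau)X(\tau)\,d\tau,\qquad \int w\,d\tau=1 .
\label{eq:est}
\end{equation}
If $w$ is even, only the odd part of each $s_m$ contributes to the error. The K1
and K2 tides are stationary in non-rotating axes, so they cancel for every even
weight, of any length.

This cancellation does not require uniform precession. In any stationary field
the averaged motion obeys
$na^2\dot{\mathbf h}=\mathbf h\times\nabla_{\mathbf h}U$, whose right side is
even in $\mathbf h$. Thus $\mathbf h_2(0)=-\mathbf h_1(0)$ implies
$\mathbf h_2(t)=-\mathbf h_1(-t)$, and the plane of LARES 2 retraces the past of
the plane of LAGEOS.

\medskip
(2) \emph{The weights that also cancel the lunar-node sidebands.} The node of
the Moon modulates K1 and K2 with a period of 6798.4 days. In cycles per $T$
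this frequency is $\lambda=0.15445$. The following statement describes all the
even weights that remove the modulation within two nodal periods.

\smallskip
\emph{Let $w$ be integrable, even, and zero for $|\tau|>1$. It cancels all
errors (\ref{eq:rec}) in which each $s_m$ is a combination of $1$,
$\cos2\pi\lambda\tau$ and $\sin2\pi\lambda\tau$ if and only if}
\begin{equation}
w(\tau)=\varphi(|\tau|)\,\sin\big[2\pi\lambda(1-|\tau|)\big],\qquad
\varphi(\tau)=\varphi(1-\tau)\quad(0<\tau<1).
\label{eq:family}
\end{equation}

To prove it, note that the constant and the cosine give odd integrands in Eq.\
(\ref{eq:est}). Put $f(\tau)=w(\tau)\sin2\pi\lambda\tau$. The remaining
conditions are $\int_0^1f(\tau)\sin2\pi m\tau\,d\tau=0$ for all $m\ge1$. By
uniqueness of Fourier series, they hold exactly when $f(\tau)=f(1-\tau)$ almost
everywhere. Because $0<\lambda<1/2$, the product
$\sin(2\pi\lambda\tau)\sin[2\pi\lambda(1-\tau)]$ is positive on $(0,1)$, and it
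has the same symmetry. Dividing $f$ by it gives $\varphi$ and completes the
proof.

Since $\varphi$ may be concentrated near $\tau=1/2$, any span longer than $T$
admits such a weight. Treating the frequencies $m$ and $m\pm\lambda$ as
unrelated, as an ordinary harmonic fit does, would need a span of at least $3T$
to cancel all orders. In that case the sums over integer translates of $w$ and
of $we^{2\pi i\lambda\tau}$ are both constant. With a shorter span there is an
interval on which only two translates occur, so that
\[
w(\tau)+w(\tau+1)=1,\qquad
w(\tau)+e^{2\pi i\lambda}w(\tau+1)=Ke^{-2\pi i\lambda\tau}.
\]
By the first equation, the left side of the second lies on a straight line that
misses the origin. The right side is zero or traces a circular arc, which is a
contradiction.

We use the member of the family (\ref{eq:family}) given by
\begin{equation}
w(\tau)=N\sin\big[2\pi\lambda(1-|\tau|)\big]\,
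\big(1+c_4\cos4\theta+c_5\cos5\theta\big),\qquad|\tau|\le1,
\label{eq:w}
\end{equation}
where $N$ normalizes $w$, and $c_4$ and $c_5$ will cancel P1 and S2. Centred on
March 2026, this weight covers May 2023 to February 2029.

A tidal line of order $m$, with frequency $\nu$ in non-rotating axes,
contributes $A\cos(m\Omega+2\pi\nu\tau+\psi)$ to $F$. Thus
$s_m=-A\sin(2\pi\nu\tau+\psi)$, and the line shifts $\hat\mu_w$ by
$-(2A/L)\,\mathcal R\cos\psi$, where
\begin{equation}
\mathcal R(m,\nu)=\tfrac12\big[W(\nu-m)-W(\nu+m)\big],\qquad
W(x)=\int w\cos2\pi x\tau\,d\tau .
\label{eq:R}
\end{equation}
For $c_4=c_5=0$, direct integration gives
$N=\pi\lambda/(2\sin^2\pi\lambda)=1.1153$ and
\begin{equation}
W(x)=\frac{E(x)}{x^2-\lambda^2},\qquad
E(x)=\lambda^2\Big(\frac{\sin^2\pi x}{\sin^2\pi\lambda}-1\Big),\qquad
|E|\le0.0859 .
\label{eq:W0}
\end{equation}
The function $E$ has period 1, and
$2\cos j\theta\sin m\theta=\sin(m+j)\theta+\sin(m-j)\theta$. The response of the
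full weight is therefore
\begin{gather}
\mathcal R=\frac{E(\nu)}2\Big[G_m+\frac{c_4}2(G_{m+4}+G_{m-4})
+\frac{c_5}2(G_{m+5}+G_{m-5})\Big],\label{eq:Rfull}\\
G_m=-G_{-m}=\frac1{(\nu-m)^2-\lambda^2}-\frac1{(\nu+m)^2-\lambda^2}.\notag
\end{gather}
We have omitted the change in $N$, which turns out to be less than one part in
$10^5$.

The annual frequency is $\nu_\odot=2.87481$, and both P1 ($m=1$) and S2 ($m=2$)
have $|\nu|=2\nu_\odot$. At that frequency $G_1,\dots,G_7$ equal 0.02241,
0.05459, 0.1196, 0.3187, 1.850, 25.74 and 0.6434. The two responses vanish when
\[
0.02241+0.865\,c_4+12.71\,c_5=0,\qquad 0.05459+12.84\,c_4+0.262\,c_5=0,
\]
that is, for $c_4=-0.00422$ and $c_5=-0.00148$. The weight is then non-negative.

\medskip
(3) \emph{Elimination of the whole quadrupole with the inclinations.} Technique
(2) assumes that the tides have their astronomical frequencies. In degree 2 this
assumption can be dropped. For any eccentricity, the general averaged degree-2
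error is
\begin{multline*}
U=\frac{n^2R^2}{(1-e^2)^{3/2}}\Big[q_0\big(\cos^2I-\tfrac13\big)
+\sin I\cos I\,(q_1\cos\Omega+q_2\sin\Omega)\\
+\sin^2I\,(q_3\cos2\Omega+q_4\sin2\Omega)\Big],
\end{multline*}
where the five functions $q_i(t)$ are the same for all satellites. The
denominators in Lagrange's equations acquire a factor $\sqrt{1-e^2}$.

The function $q_0$ is already absent from $X$. Frame-dragging and the even
zonals cause no secular change of inclination. Put
$\mathbf q=(q_1,\dots,q_4)$, $\mathbf y=(\delta\dot I_1,\dots,\delta\dot I_4)$,
$k_1=1$ and $\beta_j=n_j(R/a_j)^2(1-e_j^2)^{-2}$. Then $\mathbf y=M\mathbf q$
and $X=\mu L+\mathbf g\cdot\mathbf q+X_z$, where $X_z$ is the effect of the even
zonals above degree 4. Row $j$ of the $4\times4$ matrix $M$ is
\[
\beta_j\big(\cos I_j\sin\Omega_j,\;-\cos I_j\cos\Omega_j,\;
2\sin I_j\sin2\Omega_j,\;-2\sin I_j\cos2\Omega_j\big),
\]
and
\[
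\mathbf g=\sum_{j=1}^3k_j\beta_j\Big(\frac{\cos2I_j}{\sin I_j}\cos\Omega_j,\;
\frac{\cos2I_j}{\sin I_j}\sin\Omega_j,\;
2\cos I_j\cos2\Omega_j,\;2\cos I_j\sin2\Omega_j\Big).
\]
Let $D=\det M$. The adjugate matrix satisfies
$\operatorname{adj}(M)\,M\mathbf q=D\mathbf q$. At every instant, therefore,
\begin{equation}
Z\equiv DX-\mathbf g\cdot\operatorname{adj}(M)\,\mathbf y=D\,(\mu L+X_z).
\label{eq:Z}
\end{equation}
For any function $\chi(t)$ that is positive inside the span of the data, define
\begin{equation}
\hat\mu_D=\frac{\int\chi DZ\,dt}{\int\chi D^2L\,dt}.
\label{eq:muD}
\end{equation}

\emph{The estimator $\hat\mu_D$ is independent of all five degree-2 coefficients
and of $J_4$, whatever their time dependence. Its even zonal error is at most
$\max|X_z/L|$.}

Both assertions follow from Eq.\ (\ref{eq:Z}), which holds on the observed
elements and needs no supplementary pair. It remains to check that the
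denominator does not vanish. Constant column operations turn the entries of $M$
into $\beta_j\cos I_j\,e^{\pm i\Omega_j}$ and
$\beta_j\sin I_j\,e^{\pm2i\Omega_j}$. On the reference orbits, $D$ is thus a sum
of 24 exponentials with frequencies $\sum_jm_j\dot\Omega_j$, where $(m_j)$ runs
over the permutations of $(-2,-1,1,2)$. The four nodal rates are distinct, so by
the rearrangement inequality the highest frequency occurs only once. Its
coefficient is not zero, because no orbit is polar or equatorial. Hence $D$ is a
non-zero analytic function of time, its zeros are isolated, and Eq.\
(\ref{eq:muD}) is defined on every span.

\section{Results for the error in frame-dragging with LARES 2, LAGEOS and LAGEOS 2}

We take the orbits of Table \ref{tab:orb}, with uniformly precessing nodes, and
work to first order in the mismatch of the pair. We make two hypotheses on the
errors of the force model.

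(a) The error in each normalized even zonal coefficient $\bar C_{l0}$ with
$l\ge6$ is at most $\sigma$ at all times. Nothing is assumed about degrees 2
and 4.

(b) The non-zonal tidal errors lie at the diurnal and semidiurnal lines of the
LARES 2 catalogue \cite[Tables 2 and 3]{gur}. For each line and satellite, the
error in the nodal rate, summed over all even degrees, is at most $\epsilon$
times the solid-tide amplitude. Phases are arbitrary, and different lines are
unrelated. The complex amplitudes with which LAGEOS and LARES 2 enter Eq.\
(\ref{eq:rec}) differ by at most 0.2\% of this bound. (They are equal for an
exact pair. For a degree-2 error the formula for $\mathbf g$ gives a difference
of 0.05\% for $m=1$ and 0.11\% for $m=2$.)

Our result for the weight (\ref{eq:w}), with all errors added in absolute value,
is then
\begin{equation}
|\hat\mu_w-\mu|\;\le\;0.05\,\epsilon+4\times10^{-5}\,\frac{\sigma}{10^{-11}} .
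\label{eq:main}
\end{equation}
For $\epsilon=10^{-3}$ and $\sigma=10^{-11}$ this is $9\times10^{-5}$. That
value of $\epsilon$ corresponds to an error of 1.8 mas in the K1 perturbation of
each node. With tidal errors ten times larger the bound is still only
$5.4\times10^{-4}$. For $\hat\mu_D$ and tidal errors of degree 2, which is the
degree of every mode in \cite{gur}, Eq.\ (\ref{eq:main}) holds without its first
term. We now derive the two terms.

\medskip
\emph{Even zonal harmonics.} By Eq.\ (\ref{eq:U}), the nodal rate per unit
$\bar C_{l0}$ is $-n(R/a)^l\sqrt{2l+1}\,P_l(0)P_l'(\cos I)$. A small
eccentricity multiplies it by $1+\gamma_le^2$, with $\gamma_l=l(l+1)/4+1/2$
\cite{kau}. Put $c=|\cos I_1|=0.33951$ and
\begin{gather*}
b_l=10^{-11}\,n_1(R/a_1)^l\sqrt{2l+1}\,|P_l(0)|,\qquad p_l=P_l'(c),\\
\tilde p_l=(a_1/a_3)^{l+3/2}(1+\gamma_le_3^2)\,P_l'(\cos I_3),
\end{gather*}
where $n_1=3.0236\times10^{12}$ mas/yr and $R/a_1=0.51981$. An error of
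$10^{-11}$ in $\bar C_{l0}$ changes $X$ by $\pm b_lr_l$, where
\begin{equation}
r_l=p_l\big[\gamma_le_1^2-(l+\tfrac32)\xi\big]+\zeta'P_l''(c)
-(k_2-1)\,p_l-k_3\,\tilde p_l
\end{equation}
and $\zeta'=\zeta\sin I_1=1.38\times10^{-4}$. Solving $r_2=r_4=0$ gives
\[
k_2=1-1.793\times10^{-3}+0.249\,\zeta',\qquad
k_3=0.389\times10^{-3}+1.462\,\zeta' .
\]
The other degrees have $r_l=u_l+v_l\zeta'$, with the values in Table
\ref{tab:zon}.

\begin{table}[ht]
\centering
\begin{tabular}{rrrrrrr}
\hline
$l$ & $b_l$ (mas/yr) & $p_l$ & $P_l''(c)$ & $\tilde p_l$ & $10^3u_l$ & $v_l$\\
\hline
2  & 9.134  & 1.0185    & 3.000    & 1.878    & 0       & 0\\
4  & 2.484  & $-1.8615$ & $-1.448$ & $-0.673$ & 0       & 0\\
6  & 0.672  & 1.7650    & $-8.352$ & $-2.680$ & 0.33    & $-4.87$\\
8  & 0.182  & $-0.5399$ & 22.11    & 2.508    & $-0.48$ & 18.57\\
10 & 0.0491 & $-1.3166$ & $-28.70$ & 2.075    & 1.03    & $-31.41$\\
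12 & 0.0133 & 2.8579    & 17.36    & $-4.349$ & $-3.57$ & 23.01\\
\hline
\end{tabular}
\caption{Sensitivity of the combination (\ref{eq:X}) to the even zonal
harmonics.}
\label{tab:zon}
\end{table}

For $6\le l\le12$ the table gives $\sum b_l|u_l|=0.41\times10^{-3}$ mas/yr and
$\sum b_l|v_l|=8.50$ mas/yr. For higher degrees, Bernstein's inequality gives
$|P_l'(\cos I)|\le l/\sin I$, and Legendre's equation then gives
$|P_l''|\le[l(l+1)+2l|\cot I|]/\sin^2I$. With $b_{14}=0.00359$ mas/yr and
$b_{l+2}<0.271\,b_l$, the degrees $l\ge14$ add less than $0.6\times10^{-3}$ and
1.55 mas/yr to the two sums. Dividing by $L$, we obtain
\begin{equation}
\frac{|X_z|}{L}\le\Big(1.7+2.7\,\frac{|\zeta|}{0.01^\circ}\Big)\times10^{-5}\,
\frac{\sigma}{10^{-11}} .
\label{eq:zon}
\end{equation}
Both estimators average $X_z$ with a non-negative weight, so
$\zeta=0.0084^\circ$ gives the second term of Eq.\ (\ref{eq:main}). On the real
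orbits $\zeta$ oscillates by some hundredths of a degree. Since $r_l$ is linear
in $\zeta$, static errors obey Eq.\ (\ref{eq:zon}) with the weighted mean of
$\zeta$, and arbitrary errors obey it with the largest $|\zeta|$.

\medskip
\emph{Tides.} For each line, the catalogue \cite{gur} gives the amplitude
$\Delta\Omega$ (in mas) and the signed period $\Pi$ (in days) of the
perturbation of the LARES 2 node. In our notation $\nu=m+T/\Pi$ and
$2A/L\le\epsilon\rho$, where $\rho=74.8\,|\Delta\Omega/\Pi|$. For an exact pair
the worst-case error is $\epsilon\sum\rho|\mathcal R|$. Table \ref{tab:tid}
evaluates this sum from Eq.\ (\ref{eq:Rfull}) and shows that it is below
$0.036\,\epsilon$.

\begin{table}[ht]
\centering\small
\begin{tabular}{lccrrrr}
\hline
Lines & $m$ & $|\nu|$ & $\sum\rho$ & $|\mathcal R|$ & $\sum\rho|\mathcal R|$ & Plain mean\\
\hline
K1 & 1 & 0 & 125.4 & 0 & 0 & 0\\
K2 & 2 & 0 & 13.2 & 0 & 0 & 0\\
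165.565, 165.545 & 1 & $\lambda$ & 19.3 & 0 & 0 & 0.81\\
275.565, 275.545 & 2 & $\lambda$ & 4.10 & 0 & 0 & 0.27\\
P1, $\phi_1$ & 1 & $2\nu_\odot$ & 48.5 & 0 & 0 & 1.91\\
S2, 277.555 & 2 & $2\nu_\odot$ & 48.6 & 0 & 0 & 1.18\\
165.575, 165.535 & 1 & $2\lambda$ & 0.376 & 0.0410 & 0.0154 & 0.04\\
275.575 & 2 & $2\lambda$ & 0.427 & 0.0042 & 0.0018 & 0.05\\
165.345 & 1 & 0.8043 & 0.025 & 0.435 & 0.0108 & 0.01\\
S1, $\psi_1$, 164.554, 166.556 & 1 & $\nu_\odot$ & 3.52 & 0.00015 & 0.0005 & 0.17\\
274.554, 274.556 & 2 & $\nu_\odot$ & 0.508 & 0.0047 & 0.0024 & 0.03\\
$\pi_1$, 168.554 & 1 & $3\nu_\odot$ & 2.86 & 0.00022 & 0.0006 & 0.10\\
T2 & 2 & $3\nu_\odot$ & 2.84 & 0.00047 & 0.0013 & 0.05\\
13 other long-period lines & 1, 2 & & 0.93 & & $<0.002$ & \\
Periods of 20 to 38 days & 1, 2 & $>30$ & 35 & $<1.4\times10^{-5}$ & $<0.0005$ & \\
Periods below 16 days & 1, 2 & $>70$ & 310 & $<1.1\times10^{-6}$ & $<0.0004$ & \\
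\hline
Total & & & & & $<0.036$ & $>4.6$\\
\hline
\end{tabular}
\caption{Worst-case tidal error in $\mu$, in units of $\epsilon$, for an exactly
supplementary pair. The sixth column refers to the weight (\ref{eq:w}). The last
refers to the unweighted mean of $X$ over the first 1050 days of LARES 2.}
\label{tab:tid}
\end{table}

Two corrections are needed for the orbits of Table \ref{tab:orb}. First, the
nodal rates of the pair differ in magnitude from their mean by a fraction
$\eta=3.4\times10^{-4}$. This shifts both arguments of $W$ in Eq.\ (\ref{eq:R})
by $m\eta$. Together with the difference in amplitude allowed by (b), it adds at
most
\[
\epsilon\rho\,\Big\{10^{-3}\,|W(\nu-m)|
+\tfrac12m\eta\big(|W'(\nu-m)|+|W'(\nu+m)|\big)\Big\}
\]
for each line. Eq.\ (\ref{eq:W0}) gives $|W(1)|=0.0244$, $|W'(1)|=0.050$,
$|W'(1-\lambda)|=0.411$ and $|W'(1+\lambda)|=0.217$. Thus K1 adds
$0.0052\,\epsilon$ and its first sidebands add $0.0021\,\epsilon$. The same
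formula gives less than $0.002\,\epsilon$ for all other lines together.

Second, LAGEOS 2 enters with the coefficient $k_3$. By the formula for
$\mathbf g$, its solid-tide rates are 0.42 ($m=1$) and 1.84 ($m=2$) times those
of LAGEOS. The long-period lines have $\sum\rho=201$ and 70 respectively, and
the short-period lines are negligible. Apart from one line with $\rho=0.006$,
their frequencies $|\nu-1.84\,m|$ on this satellite exceed 0.8, beyond which
$|W|<0.041$. The contribution is at most
$\tfrac12k_3(0.42\times201+1.84\times70)\times0.041\,\epsilon<0.003\,\epsilon$.

The total is below $(0.036+0.010+0.003)\,\epsilon$, which completes the
derivation of Eq.\ (\ref{eq:main}).

For comparison, the plain mean over one nodal period has
$W(x)=\sin\pi x/(\pi x)$. If it is centred at $\theta_c$, its worst-case
response is
\[
\tfrac12\big|W(\nu-m)e^{-im\theta_c}-W(\nu+m)e^{im\theta_c}\big|
=\frac{|\sin\pi\nu|\sqrt{m^2\cos^2m\theta_c+\nu^2\sin^2m\theta_c}}
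{\pi\,|\nu^2-m^2|}.
\]
The first 1050 days of LARES 2 have $\theta_c=76.7^\circ$, which gives the last
column of Table \ref{tab:tid}. The total, $4.6\,\epsilon$, is about 90 times our
bound. This is a benchmark and not a reconstruction of the analysis in
\cite{nat26}, since solar lines can also be fitted. The lunar-node sidebands
alone give $1.2\,\epsilon$. For $\epsilon=10^{-3}$ this matches the 0.1\% tidal
entry of \cite{budget}, which is why we chose that reference value.

\medskip
\emph{Measurement noise.} An error $\Delta I$ in an observed inclination adds
$\dot\Omega\tan I\,\Delta I$ to the nodal residual, and an error in an observed
node adds its time derivative. White errors of these two kinds give variances of
$\hat\mu_w$ proportional to $\int w^2d\tau$ and, after integration by parts, to
$\int w'^2d\tau$. With $\alpha=2\pi\lambda$,
\[
\int w^2d\tau=N^2\Big(1-\frac{\sin2\alpha}{2\alpha}\Big)=0.65,\qquad
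\int w'^2d\tau=N^2\alpha^2\Big(1+\frac{\sin2\alpha}{2\alpha}\Big)=1.73 .
\]
The terms in $c_4$ and $c_5$ change these values by less than 1\%. Over $S$
nodal periods the smallest possible values are $1/S$, for a constant weight, and
$12/S^3$, for a parabolic one. The two standard deviations are therefore at most
0.81 and 0.38 times those of any weight on one period. They are within 14\% and
8\% of the minima on two periods, so the tidal cancellation costs little in
noise.

\medskip
\emph{Errors not covered by the bound.} The figures in the rest of this section
are estimates, not bounds.

Odd degrees act through the eccentricity of LAGEOS. The leading zonal term is
\cite{kau}
\[
\delta\dot\Omega=\tfrac32\,n(R/a)^3\,\delta J_3\,e\cot I\,
\big(1-\tfrac{15}4\sin^2I\big)\sin\omega .
\]
For $\delta\bar C_{30}=10^{-11}$ its amplitude is 0.057 mas/yr. Its frequency is
0.624, where $W=0.19$ against 0.47 for the plain mean, so it contributes up to
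$1.8\times10^{-4}$. The degree-3 part of the K1 ocean tide has argument
$\Omega+\omega$ and frequency 0.376, where $W=0.60$. An error of
$3\times10^{-12}$ in its normalized coefficient gives 0.0096 mas/yr and
contributes up to $0.9\times10^{-4}$.

The Moon and the Sun make the orbital planes oscillate. The stationary part of
their field preserves the time-reversal symmetry of section 2. The variable part
moves the planes by a few times $10^{-4}$ rad, and its product with the K1 error
could be comparable to the first term of Eq.\ (\ref{eq:main}). Lines outside the
catalogue can be assessed with Eq.\ (\ref{eq:Rfull}). In particular, a
terdiurnal line with $|\nu|=\nu_\odot$ would perturb one node with a period of
23 years, and neither our weight nor the plain mean would suppress it.

A constant non-gravitational drift passes unchanged through any normalized
weight. So does a constant bias in $I_1+I_2$, of which 0.01 mas produces an
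error of 0.1\%. Our results therefore do not settle the dispute over the
inclinations \cite{ior25,ciu24}. Finally, for $\hat\mu_D$ we have not bounded
the noise, the tides above degree 2, or the non-gravitational effects on the
inclinations. We make no claim about its total accuracy.

\section{Conclusion}

The nodal errors that the Earth's field produces on LAGEOS and LARES 2 are
mirror images about the epochs at which the two orbits are coplanar. This
symmetry leads to the weight (\ref{eq:w}). Under the hypotheses of section 3,
its error from the even zonal harmonics and the catalogued tides is below
$10^{-4}$ of frame-dragging, and it is less sensitive to white noise than any
weight on one nodal period. The observable (\ref{eq:Z}) removes every degree-2
error without a model of its time dependence, and it can be formed from the data
already collected.

Adding the two estimated odd-degree terms linearly brings the gravitational
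error of the weighted estimator to about 0.04\%. This compares with 1.3\% in
\cite{ciu19} and 0.14\% in the LARES 2 budget. With the other three entries of
that budget unchanged, its root sum of squares falls from 0.22\% to 0.18\%. This
last figure is a projection: a measurement that supersedes \cite{nat26} requires
processing the ranging data, which we have not done.

\section{Data Availability Statement}

No data were generated or processed, and no simulation was run. The numbers
follow from the formulas above and from the cited orbital elements and tidal
tables.

\end{document}
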